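\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PV}{\mathrm{p.v.}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Fattening from smooth data]{Smooth closed curves and hypersurfaces can fatten\\ under the fractional mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $s\in(0,1)$ we construct a smooth simple closed curve in the plane whose level set flow by fractional mean curvature of order $s$ develops an interior. For the classical curvature flow this is impossible, by Grayson's theorem. The construction works in every dimension: any smooth compact set can be deformed, inside an arbitrarily small ball, into one that fattens right after its first singular time.

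The singularity is a cusp at which three sheets of the boundary collide. We prove that such a cusp fattens when it is suitably balanced, and that balanced cusps do arise from smooth compact data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A level set flow fattens when the evolving boundary acquires interior points. This is the form that nonuniqueness takes in the theory of \cite{CGG,ES}. Singular initial data, such as a cross, may fatten at once. The deeper question is whether a smooth closed hypersurface can lose uniqueness through a singularity that the flow itself has created. For the classical mean curvature flow the answer is negative in the plane \cite{Gr}. In $\R^3$ examples of large genus were found only recently, by Ilmanen and White \cite{IW} and by combining \cite{Ke,LZ,CDS}. In dimensions $4$ to $7$ there are earlier examples of Angenent, Ilmanen and Vel\'azquez, see the accounts in \cite{IW,LZ}. All these flows pass through a conical singularity.

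For the fractional mean curvature flow, the study of fattening was begun by Cesaroni, Dipierro, Novaga and Valdinoci \cite{CDNV}. They proved that the cross and a figure-eight shaped ``double droplet'' fatten. They also proved that regular sets of positive curvature, strictly starshaped sets and two equal tangent discs do not; for convex sets see \cite{CNR}. Their fattening examples are singular from the start. Cinti, Sinestrari and Valdinoci \cite{CSV} showed that a smooth closed curve can develop a neckpinch. That result is sometimes quoted as an example of fattening, for instance in \cite{Ca}, but what it proves is that the set splits before it vanishes. To our knowledge, no smooth compact set was known to fatten, for any order or in any dimension.

Here we show that such sets exist for all orders and in all dimensions, including the plane.

\medskip

Let $n\ge2$, $s\in(0,1)$ and $d:=n-1$, and write points of $\R^n$ as $X=(x,y)\in\R^d\times\R$. Let $K(X):=c_{n,s}|X|^{-n-s}$. The constant only fixes the unit of time, and we choose it so that $2\int_{\{y>1\}}K=1$. The fractional mean curvature of a set $E$ at $X\in\partial E$ is
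\[
H_E(X):=\PV\int_{\R^n}\psi_E(X')K(X-X')\,dX',\qquad \psi_E:=\mathbf 1_{\R^n\setminus E}-\mathbf 1_E,
\]
and the flow moves $\partial E$ with outer normal velocity $-H_E$. Its level set equation is
\begin{equation}\label{LS}
\partial_t\phi+|D\phi|\,H_{\{\phi(\cdot,t)\ge\phi(X,t)\}}(X)=0 .
\end{equation}
Each bounded Lipschitz initial datum gives a unique viscosity solution \cite{Im,CMP}, and these are the only solutions of \eqref{LS} that we consider. If the datum is positive in the interior of a closed set $E$ and negative outside $E$, then $\Sigma_E(t):=\{\phi(\cdot,t)=0\}$ is the level set flow of $\partial E$. As in \cite{CDNV}, \emph{fattening} at time $t$ means that $\Sigma_E(t)$ has nonempty interior.

\begin{theorem}\label{MAIN}
Let $n\ge2$ and $s\in(0,1)$. Let $D\subset\R^n$ be the closure of a bounded open set with $C^\infty$ boundary, and let $\cU$ be an open set meeting $\partial D$. There are a set $E$, obtained from $D$ by a smooth isotopy compactly supported in $\cU$, and numbers $T,t_1,c>0$ such that:
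\begin{itemize}
\item[i)] the flow starting from $E$ is smooth on $[0,T)$, and as $t\nearrow T$ it converges to a set whose boundary is of class $C^{10}$ except at one point;
\item[ii)] for every $t\in(0,t_1)$ the set $\Sigma_E(T+t)$ contains a ball of radius $c\,t^{\theta/2}$, where
\[
\theta:=\frac2{1+s}+\frac38(1-s).
\]
\end{itemize}
In particular, there are a smooth simple closed curve in $\R^2$ and a smooth embedded sphere in $\R^n$ which fatten.
\end{theorem}

So the smooth fattening data are dense, for the Hausdorff distance, in every isotopy class. We do not claim that the exponent $\theta$ is sharp.

\subsection{Triple cusps}
Let $B_r(x)$ denote balls of $\R^d$, and let $B_r:=B_r(0)$ and $Z_r:=B_r\times(-1,1)$. We set
\[
p:=\frac2{1+s}\in(1,2),\qquad \omega:=1-2^{-s},\qquad\omega_1:=(1+s)\omega .
\]
To a triple $u=(u_1,u_2,u_3)$ of functions of $x$, with $u_1\le u_2\le u_3$, we associate
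\[
S[u]:=\{y\le u_1\}\cup\{u_2\le y\le u_3\},\qquad u^*:=(-u_3,-u_2,-u_1),\qquad W[u]:=\frac1{\omega_1}\Big(\frac{u_3-u_1}2\Big)^{1+s}.
\]
The map $u\mapsto u^*$ corresponds to reflecting the complement of $S[u]$ across $\{y=0\}$. No bounded set is invariant under this operation. The effect of this asymmetry near the origin is measured by the $n$ moments
\[
\cM_\alpha(E;r):=\int_{\R^n\setminus Z_r}\psi_E\;\partial_x^\alpha K\,dX,\qquad \alpha\in\mathbb N^d,\quad|\alpha|\le1 .
\]
They depend only on the part of $\psi_E$ which is even in $y$.

\begin{definition}\label{DEF}
Let $F$ be a closed set with compact boundary, of class $C^{10}$ away from the origin. We say that $F$ has a \emph{balanced triple cusp} if $F=S[u^0]$ in some cylinder $Z_{R_0}$, where $u^0$ is continuous and, with $\Theta_0:=W[u^0]$,
\[
\Theta_0\ge\frac{|x|^2}C,\qquad |D^l\Theta_0|\le C|x|^{2-l}\quad(l\le10),\qquad |D^l(u^0-u^{0*})|\le C|x|^{\frac72-l}\quad(l\le2),
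\]
and if $\cM_\alpha(F;r)\to0$ as $r\searrow0$ for $|\alpha|\le1$.
\end{definition}

Theorem \ref{MAIN} follows from the next two results.

\begin{theorem}\label{FAT}
Let $F$ have a balanced triple cusp. There are $c,t_1>0$ with the following property. If $\phi$ solves \eqref{LS}, with $\phi(\cdot,0)\ge0$ on $F$ and $\phi(\cdot,0)\le0$ outside $F$, then for every $t\in(0,t_1)$ the function $\phi(\cdot,t)$ vanishes on a ball of radius $c\,t^{\theta/2}$.
\end{theorem}

\begin{theorem}\label{FORM}
Let $D$ and $\cU$ be as in Theorem \ref{MAIN}. There is a set $E$, obtained from $D$ by a smooth isotopy compactly supported in $\cU$, whose flow is smooth on an interval $[0,T)$ and converges at time $T$ to a set which, up to a similarity, has a balanced triple cusp. Both the sets and their boundaries converge in the Hausdorff distance.
\end{theorem}

\subsection{The mechanism}
Three parallel hyperplanes move according to a system of ordinary differential equations, see \eqref{ODE}. It is the system for three dislocations of alternating signs studied by Patrizi and Valdinoci \cite{PV}, who showed that a triple collision occurs exactly when the two gaps are equal. If the gaps differ by $\varepsilon$, two sheets annihilate, and the third is displaced by about $\varepsilon^{1/(1+3s/\omega)}$. This dependence is not Lipschitz.

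After a triple cusp has formed, such a collision takes place at each $x$, at a time close to $\Theta_0(x)$. Because the flow is nonlocal, the displacement left by earlier collisions perturbs the later ones. The loop behaves like the equation $\dot\varepsilon=\varepsilon^a$ with $0<a<1$, and a displacement of either sign can grow out of nothing. We turn this picture into a barrier for $F$ and a barrier for its complement. Their overlap gives fattening, as in the treatment of the cross in \cite{CDNV}.

The same instability makes the cusp hard to produce. We prove Theorem \ref{FORM} by shooting in finitely many parameters. This is Wa\.zewski's method, used to construct singularities in \cite{Ve,MZ,LZ}. We treat the diffusion as a perturbation, control one derivative of high order, and adjust Taylor coefficients at the singular point. A scheme of this kind was used for Burgers-type equations in \cite{OP}.

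\medskip

Section \ref{secH} contains estimates for the curvature of thin layers. Theorem \ref{FAT} is proved in Section \ref{secFAT}. Section \ref{secEST} gives the a priori estimates before the collision, and Section \ref{secEND} completes the proofs of Theorems \ref{FORM} and \ref{MAIN}. The facts that we need on smooth flows and on comparison are in Appendix \ref{APP}.

\subsubsection*{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. The norm of the tensor $D^lu$ is the Euclidean one. The orientations of the three sheets are $(e_1,e_2,e_3):=(1,-1,1)$, and $J_i:=\sqrt{1+|\nabla u_i|^2}$. We often use the identity $ps=2-p$.

\section{The curvature of three thin layers}\label{secH}

Almost everywhere we have $\psi_{S[u]}=\sum_je_j\sign(y-u_j(x))$. Integrating first in the vertical variable gives
\begin{equation}\label{graph}
H_{S[u]}(x,u_i(x))=\PV\int_{\R^d}\sum_je_j\,\cG\big(u_i(x)-u_j(x+h),h\big)\,dh,
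\end{equation}
where
\[
\cG(z,h):=2\int_0^zK(h,y)\,dy=|h|^{-d-s}\,G(z/|h|).
\]
The function $G$ is odd and bounded with all its derivatives, and $G'>0$. If $u$ is constant, with gaps $P:=u_2-u_1$ and $Q:=u_3-u_2$, then \eqref{graph} equals $-f_i(u)$, where
\begin{equation}\label{ODE}
f_1:=P^{-s}-(P+Q)^{-s},\qquad f_2:=P^{-s}-Q^{-s},\qquad f_3:=(P+Q)^{-s}-Q^{-s}.
\end{equation}
Flat layers therefore move by $e_i\dot u_i=f_i(u)$.

We now localize \eqref{graph}. Fix a radial $\chi\in C_c^\infty(B_{1/2};[0,1])$ with $\chi=1$ on $B_{1/4}$. Let $L\le1$, and suppose that $E=S[u]$ in $B_{L/2}(x_0)\times(-1,1)$, with $|u_i|<1/2$. Set $\chi_L(x):=\chi((x-x_0)/L)$ and
\[
\Phi_E(X):=\int\big(\psi_E-\chi_L\psi_{S[u]}\big)(X')\,K(X-X')\,dX' .
\]
The density is bounded and vanishes in $B_{L/4}(x_0)\times(-1,1)$. Hence $\Phi=\Phi_E$ satisfies
\begin{equation}\label{Phi}
|D^l\Phi|\le C_lL^{-s-l}\qquad\text{in }B_{L/8}(x_0)\times(-\tfrac12,\tfrac12),\quad l\ge0 .
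\end{equation}
Given a height $\mu>0$, write $x=x_0+L\xi$, $u(x)=\mu U(\xi)$ and $\sigma:=\mu/L$. Let
\[
I_{ij}(\xi):=\PV\int\chi(\xi+\sigma h)\,\cG_{ij}\big(U_i(\xi)-U_j(\xi+\sigma h),h\big)\,dh,
\]
where $\cG_{ij}(z,h):=\cG(z,h)-\sign(i-j)\,\cG(\infty,h)$. For any $\Phi$ satisfying \eqref{Phi}, define
\begin{equation}\label{V}
V_i[u;\Phi]:=-J_i\Big(\mu^{-s}\sum_je_jI_{ij}+\Phi(x,u_i)\Big)\qquad\text{in }B_{L/8}(x_0).
\end{equation}
Since $\sum_je_j\sign(i-j)=0$, we have $V_i[u;\Phi_E]=-J_iH_E(x,u_i)$. So the flow reads $e_i\partial_tu_i=V_i[u;\Phi_E]$. If $E$ is locally bounded by a single graph, the same formula holds with the diagonal term only.

That term is $I_{ii}=I[U_i]$, where, for a scalar function $U$,
\begin{equation}\label{diag}
\begin{gathered}
I[U](\xi)=\frac{\sigma^s}2\int_{\mathbb S^{d-1}}\int_0^1\frac{\Xi(\xi,r,\nu)-\Xi(\xi,-r,\nu)}{r^{1+s}}\,dr\,d\nu,\\
\Xi:=\chi(\xi+r\nu)\,G(\sigma q),\qquad q:=-\int_0^1\nu\cdot\nabla U(\xi+\tau r\nu)\,d\tau .
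\end{gathered}
\end{equation}
If $U$ is bounded in $C^{l+2}$, then $\Xi=O(\sigma)$ in $C^{l+1}$ as a function of $(\xi,r)$. Thus
\begin{equation}\label{diag2}
\|I[U]\|_{C^l(B_{1/8})}\le C\sigma^{1+s}.
\end{equation}
For the same reason, $I$ is Lipschitz from bounded sets of $C^{l+2}$ to $C^l$, with constant $C\sigma^{1+s}$.

We use the scaled norms $\|g\|_l:=\sum_{l'\le l}L^{l'}\sup|D^{l'}g|$. They are taken on $B_{L/2}(x_0)$ for graphs and on $B_{L/8}(x_0)$ for velocities.

\begin{lemma}\label{THIN}
Let $\Phi$ satisfy \eqref{Phi}. Suppose that $\|u\|_{l+2},\|\tilde u\|_{l+2}\le N\mu$, that the gaps of $u$ and $\tilde u$ are at least $\mu/N$, and that $\sigma$ is small in terms of $N$. Then $R_i[u]:=V_i[u;\Phi]-f_i(u)$ satisfies
\[
\|R[u]\|_l\le C\sigma^s\mu^{-s},\qquad \|R[u]-R[\tilde u]\|_l\le C\sigma^s\mu^{-1-s}\|u-\tilde u\|_{l+2},
\]
with $C=C(n,s,l,N)$.
\end{lemma}

\begin{proof}
Let $i\ne j$. If $|h|\ge1$ or $\sign(i-j)z\ge1/(2N)$, then
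\begin{equation}\label{off}
|\partial_z^m\cG_{ij}(z,h)|\le C(1+|h|)^{-d-s-m}\qquad(m\ge0).
\end{equation}
For small $\sigma$ this covers all the arguments occurring in $I_{ij}$. When $\sigma=0$ we have $\sum_{j\ne i}e_jI_{ij}=-f_i(U)$. By \eqref{off}, the $\xi$-derivatives of order at most $l$ of the integrand of $I_{ij}$ differ from their values at $\sigma=0$ by at most
\[
C\min\{1,\sigma|h|\}(1+|h|)^{-d-s},
\]
and the integral of this function is $O(\sigma^s)$. The same bound, multiplied by $\|U-\tilde U\|_{C^{l+1}}$, holds for the derivative of the integrand along the segment from $U$ to $\tilde U$.

The diagonal term was estimated above. By \eqref{Phi}, the term $\mu^s\Phi(x,u_i)$ is $\sigma^s$ times a function of $(\xi,\sigma U_i)$ with bounded derivatives. Finally, $J_i=\sqrt{1+\sigma^2|\nabla U_i|^2}$. Both inequalities follow.
\end{proof}

Lemma \ref{THIN} loses two derivatives. At a maximum point of the top derivative there is no such loss.

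\begin{lemma}\label{MAX}
Let $k\ge3$ and $\sigma\le1$. Let $U,\Omega,g$ be smooth scalar functions with
\[
\|U\|_{C^k(B_{1/2})}+\|\Omega\|_{C^2(B_{1/2})}+\|g\|_{C^{k-1}(B_{1/8})}\le N .
\]
Assume that $|D^kU|\le\Omega$ and $|D^kU(0)|=\Omega(0)\ge1/N$. Then, with $J:=\sqrt{1+\sigma^2|\nabla U|^2}$,
\[
-\frac{D^kU}{|D^kU|}\cdot D^k\big(J(I[U]+g)\big)\le J|D^kg|+C(n,s,k,N)\,\sigma\qquad\text{at }\xi=0 .
\]
\end{lemma}

\begin{proof}
Let $T:=D^kU$ and $\mathcal D:=\int_{B_{1/4}}|T(z)-T(0)|^2|z|^{-d-1-s}\,dz$. We differentiate \eqref{diag} at most $k$ times at $\xi=0$. The only term containing $D^kq$ is
\[
\mathcal P:=\sigma^{1+s}\,\PV\int A(z)\,\frac{T(0)-T(z)}{|z|^{d+1+s}}\,dz,\qquad A(z):=\chi(z)\,G'\Big(\sigma\frac{U(0)-U(z)}{|z|}\Big).
\]
We have $A\ge0$, $A\ge c>0$ on $B_{1/4}$, and $|A(z)-A(-z)|\le C|z|$. Moreover
\[
2\,T(0)\cdot(T(0)-T(z))\ge|T(0)-T(z)|^2+\Omega(0)^2-\Omega(z)^2 .
\]
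Therefore $T(0)\cdot\mathcal P\ge\sigma^{1+s}(c\mathcal D-C)$.

Every other term in the derivatives of $\Xi$ is a function of $(r,q,\dots,D^{k-1}q)$ with Lipschitz constant $C\sigma$. So it differs from its value at $r=0$ by at most
\[
C\sigma\Big(|r|+\int_0^1|T(\tau r\nu)-T(0)|\,d\tau\Big)
\]
for $|r|\le1/4$, and by at most $C\sigma$ otherwise. Since $s<1$, the Cauchy--Schwarz inequality bounds its contribution to \eqref{diag} by $C\sigma^{1+s}(1+\mathcal D^{1/2})$.

The derivatives of $J$ of orders $1,\dots,k-1$ are $O(\sigma^2)$. Since $\nabla|T|^2=\nabla\Omega^2$ at the origin, there we also have
\[
T\cdot D^kJ=\frac{\sigma^2}{2J}\nabla U\cdot\nabla|T|^2+O(\sigma^2)=O(\sigma^2).
\]
The Leibniz rule now gives
\[
-T\cdot D^k\big(J(I[U]+g)\big)\le J|T||D^kg|+C\sigma^2+\sigma^{1+s}\big(C+C\mathcal D^{1/2}-c\mathcal D\big),
\]
and the last bracket is bounded above independently of $\mathcal D$.
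\end{proof}

For symmetric layers we need a more accurate expansion.

\begin{lemma}\label{SYM}
There are constants $k_1,k_2$, depending on $n$ and $s$, with the following property. Let $w\ge0$ be bounded and measurable on $\R^d$, with $\mu:=w(x_0)>0$ and $\|w\|_3\le N\mu$ on $B_{L/2}(x_0)$. If $\sigma=\mu/L$ is small, then the curvature $H$ of $S[(-w,0,w)]$ at $(x_0,\mu)$ satisfies
\[
\Big|J_3H-\omega\mu^{-s}\big(1+k_1w\Delta w+k_2|\nabla w|^2\big)(x_0)\Big|\le C\sigma^3\mu^{-s}+C\mu\int_{|h|>L/2}\frac{w(x_0+h)^2}{|h|^{d+3+s}}\,dh .
\]
\end{lemma}

\begin{proof}
By scaling let $\mu=1$ and $x_0=0$, so that $|D^lw|\le N\sigma^l$ in $B_{1/(2\sigma)}$ for $l\le3$. By \eqref{graph},
\[
H=\omega+\PV\int\big(\mathcal N(w(h),h)-\mathcal N(1,h)\big)\,dh,\qquad\mathcal N(z,h):=\cG(1-z,h)+\cG(1+z,h).
\]
We have $\partial_z\mathcal N=2K(h,z+1)-2K(h,z-1)$. Since $K$ is even in $y$, this gives
\[
|\partial_z^m\mathcal N|\le C(1+z)|h|^{-d-3-s}\qquad\text{for }|h|\ge1,\ z\ge0,\ m=1,2,3.
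\]
Hence the region $|h|>1/(2\sigma)$ contributes an admissible error.

For $1\le|h|\le1/(2\sigma)$ we expand $\mathcal N$ at $z=1$ and $w$ at $h=0$ to second order. The remainder is $O(\sigma^3|h|^{-d-s})$, which is integrable. The terms that are odd in $h$ cancel. By rotation invariance, the others give multiples of $\Delta w(0)$ and $|\nabla w(0)|^2$. Extending their integrals to infinity costs $O(\sigma^{3+s})$.

For $|h|\le1$ the same expansion applies to $\cG(1+w,h)-\cG(2,h)$. In $\cG(1-w,h)=|h|^{-d-s}G(q)$, where $q:=(1-w(h))/|h|$, the linear part $G'(0)q$ gives a multiple of $\Delta w(0)$ up to $O(\sigma^3)$. The rest is odd and cubic in $q$. Since $q=O(\sigma)$ and $q(h)+q(-h)=O(\sigma^2|h|)$, it contributes $O(\sigma^4)$. Finally, $J_3=1+\frac12|\nabla w|^2+O(\sigma^4)$.
\end{proof}

\section{Barriers from a triple cusp and proof of Theorem \ref{FAT}}\label{secFAT}

Let $F$ have a balanced triple cusp. In this section constants may depend on $F$. We set $\varrho:=|x|+\sqrt t$, and $o(\cdot)$ refers to $\varrho\to0$. Let
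\[
\kappa:=\tfrac32(1-s),\qquad\gamma:=p-2+\kappa,\qquad\theta_1:=p+1-s,
\]
so that $\theta=p+\kappa/4$. One checks directly that
\begin{equation}\label{exp}
\begin{gathered}
\theta-1-s<\gamma<\theta_1-1-s,\qquad \theta<\theta_1<\theta+1-s,\\
\kappa<3(p-1),\qquad s\theta<1,\qquad\gamma<\min\{p,\tfrac32\}.
\end{gathered}
\end{equation}

\subsection{An approximate symmetric solution}
For a function $\Theta$ and a number $z>0$, let
\[
\mathcal A[\Theta](x,z):=\frac{k_1\omega}2\,\Delta\Theta\;z^{1-s}+\frac{\omega^2(k_2-sk_1)}{1-s}\,|\nabla\Theta|^2z^{-2s}.
\]
Near the origin, define
\[
\Theta:=\Theta_0\Big(1+\mathcal A[\Theta_0]\big(x,(\omega_1\Theta_0)^{1/(1+s)}\big)\Big)^{-1-s}.
\]
Then $|D^l(\Theta-\Theta_0)|\lesssim|x|^{2(p-1)+2-l}$ for $l\le8$. In particular $\Theta\approx|x|^2$.

Fix a smooth function $Y:\R\to(0.95,\infty)$ with $Y'>0$, such that $Y(\tau)=(\omega_1\tau)^{1/(1+s)}$ wherever $Y\ge0.99$, and $Y(\tau)=0.95+|\tau|^{-s}$ near $-\infty$. For small $x\ne0$ and $t\ge0$ set
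\[
r:=|x|^\theta,\qquad\tau:=\frac{\Theta-t}{r^{1+s}},\qquad w_0:=rY(\tau),\qquad w:=w_0\big(1+\mathcal A[\Theta](x,w_0)\big),
\]
and
\[
\vartheta:=\frac t\Theta,\qquad\lambda:=\Big(\frac rw\Big)^4,\qquad L:=c_0\,\frac{|\Theta-t|+r^{1+s}}\varrho,\qquad\sigma:=\frac wL,\qquad\hat u:=(-w,0,w).
\]
We put $\vartheta:=\infty$ if $x=0$ and $t>0$.

Since $r\lesssim w_0\lesssim|x|^p$ and $s\theta<1$, the correction $\mathcal A$ is $O(|x|^2w_0^{-2s})=o(1)$. So $w\ge0.94\,r$ everywhere, and $w<r$ where $\vartheta\ge1$. If $\vartheta\le16$, then $|D^l\tau|\lesssim(1+|\tau|)L^{-l}$, and therefore
\begin{equation}\label{w1}
|D^lw|\lesssim wL^{-l}\quad(l\le3),\qquad\partial_tw=-(1+o(1))\,r^{-s}Y'(\tau).
\end{equation}
We fix $c_0$ so small that, on the ball $B_L(x)$, we have $w\ge\frac32r$ if $w\ge2r$ at $x$, and $w<r$ if $\vartheta\ge1$ at $x$. For $\vartheta\le1$ we have
\begin{equation}\label{w2}
w^{1+s}\approx|x|L,\qquad\sigma\approx|x|w^{-s}=o(1).
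\end{equation}

Where $w\ge r$ we have $w_0^{1+s}=\omega_1(\Theta-t)$. Hence $\partial_tw_0=-\omega w_0^{-s}$ and
\[
k_1w_0\Delta w_0+k_2|\nabla w_0|^2=k_1\omega\,\Delta\Theta\,w_0^{1-s}+\omega^2(k_2-sk_1)|\nabla\Theta|^2w_0^{-2s}.
\]
Differentiating $w^{1+s}=w_0^{1+s}(1+\mathcal A)^{1+s}$ in time, and using $\|w-w_0\|_2\lesssim\sigma^2w$, we obtain
\begin{equation}\label{w3}
\partial_tw=-\omega w^{-s}\big(1+k_1w\Delta w+k_2|\nabla w|^2+O(\sigma^4)\big)\qquad\text{where }w\ge r .
\end{equation}

By the choice of $\Theta$, the difference $w(x,0)-\frac12(u_3^0-u_1^0)$ is $O(|x|^{p+4(p-1)})$, with the corresponding bounds on two derivatives. Thus $\zeta_i:=e_i(u^0_i-\hat u_i(\cdot,0))$ satisfies
\begin{equation}\label{zeta}
|D^l\zeta_i|=o(|x|^{\gamma+2-l})\qquad(l\le2).
\end{equation}

\subsection{The barrier}
Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $(b_1,b_2,b_3):=(\frac14,\frac34,\frac14)$, and let $c_1\in(0,\frac14]$ be a constant to be chosen. For $\vartheta\le2$ define
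\[
u_i:=\hat u_i+e_i\varphi_i,\qquad\varphi_i:=\chi_0(\vartheta/c_1)\big(\zeta_i-t|x|^\gamma\big)+\big(1-\chi_0(\vartheta/c_1)\big)\,b_i\lambda w .
\]
For $\vartheta\ge2$ we continue only the top sheet, by
\[
u_3:=\chi_0(\vartheta/4)\big(w+\tfrac14\lambda w\big)-\big(1-\chi_0(\vartheta/2)\big)\,t^{\theta_1/2}.
\]
For $2c_1\le\vartheta\le2$ the gaps are $P=w(1-\lambda)$ and $Q=w(1+\lambda)$. So the lower gap closes exactly when $w=r$. In a small cylinder $Z_{R_1}$ we let
\[
S(t):=\{y\le u_3\}\setminus\{x\neq0,\ w>r,\ u_1<y<u_2\}.
\]
For the moment we continue $S(t)$ outside $Z_{R_1}$, for small $t$, as any $C^3$ family with $S(0)=F$.

We compare $S=S(t)$ with the symmetric set $\bar S:=S[(-\bar w,0,\bar w)]$. Here $\bar w:=w$ where $w>r$ and $|x|<R_1$, and $\bar w:=0$ elsewhere. The function $\psi_{\bar S}$ is odd in $y$. At a point $(x,t)$, we form $\Phi_S$ and $\Phi_{\bar S}$ with center $x$ and length $L=L(x,t)$.

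\begin{lemma}\label{FAR}
Suppose that $w\ge2r$ or $\vartheta\ge1$ at $(x,t)$, and that $|y|\lesssim\varrho^p$. Then
\[
(\Phi_S-\Phi_{\bar S})(x,y)\le o(\varrho^\gamma).
\]
If $c_1\le\vartheta\le2c_1$ and $\varrho$ is small, the left side is at most $-c\varrho^{\theta-1-s}$.
\end{lemma}

\begin{proof}
Choose $A\geq4$ so that $\vartheta(x',t)\le c_1$ for $A\varrho\le|x'|\le R_1$. We split the integral defining $\Phi_S-\Phi_{\bar S}$ along $\partial Z_{A\varrho}$.

\emph{Inside $Z_{A\varrho}$.} Here the density is $2(1-\chi_L)(\mathbf 1_{\bar S}-\mathbf 1_S)$. The set $\bar S\setminus S$ lies over $\{\vartheta\le2c_1\}\cup\{\vartheta\ge2\}$, and its vertical sections have length $O(\varrho^{\gamma+2}+\varrho^{\theta_1})$. Its part where $\chi_L\ne1$ is at distance at least $c\varrho$ from $(x,y)$. Indeed, if $\frac34\le\vartheta(x,t)\le\frac32$ this follows from $|\nabla\Theta|\lesssim\varrho$, and otherwise $L\approx\varrho$. By \eqref{exp}, this set contributes at most
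\[
C\varrho^{\gamma+1-s}+C\varrho^{\theta_1-1-s}=o(\varrho^\gamma).
\]

The set $S\setminus\bar S$ gives a nonpositive contribution. It contains $\{1\le\vartheta\le2,\ 0<y\le r\}$, because $w+r^4/(4w^3)\ge r$. Moreover,
\begin{equation}\label{ball}
\{x':1\le\vartheta(x',t)\le2\}\text{ contains a ball of radius $c\sqrt t$, on which }r\approx t^{\theta/2}.
\end{equation}
If $c_1\le\vartheta(x,t)\le2c_1$, then $t\approx\varrho^2$ and $\chi_L=0$ on this ball. In that case the contribution is at most $-c\varrho^{\theta-1-s}$.

\emph{Outside $Z_{A\varrho}$.} Here, with $X=(x,y)$,
\[
K(X-X')=K(X')-x\cdot\nabla_xK(X')+O\big(\varrho^p|X'|^{-n-s-1}+\varrho^2|X'|^{-n-s-2}\big).
\]
In $Z_{R_1}\setminus Z_{A\varrho}$ the sections of $S\triangle\bar S$ have length $O(|x'|^{\gamma+2})$. So the remainder contributes at most
\[
C|\log\varrho|\big(\varrho^p+\varrho^{p+\gamma-s}+\varrho^{\gamma+1-s}\big)=o(\varrho^\gamma).
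\]
As $\psi_{\bar S}$ is odd in $y$, the other terms are bounded by $\sum_\alpha\varrho^{|\alpha|}|\cM_\alpha(S(t);A\varrho)|$.

Definition \ref{DEF} gives $\cM_\alpha(F;A\varrho)=O(\varrho^{5/2-s-|\alpha|})$. For $A\varrho<|x'|<R_1$ and times in $[0,t]$,
\[
\int_{-1}^1\psi_S\,\partial_x^\alpha K\,dy'=-2\sum_je_j\int_{\hat u_j}^{\hat u_j+e_j\varphi_j}\partial_x^\alpha K\,dy' .
\]
The time derivative of this quantity is $O(|x'|^{\gamma-n-s-|\alpha|})$, because $|\partial_t\varphi_j|=|x'|^\gamma$, $|\varphi_j|\lesssim|x'|^{\gamma+2}$ and $|\partial_t\hat u_j|\lesssim|x'|^{p-2}$. Outside $Z_{R_1}$ the boundary has bounded speed. Hence
\[
\varrho^{|\alpha|}|\cM_\alpha(S(t);A\varrho)|\lesssim\varrho^{5/2-s}+t\,|\log\varrho|\,(1+\varrho^{\gamma-1-s})=o(\varrho^\gamma).\qedhere
\]
\end{proof}

\begin{proposition}\label{SUB}
One can choose $c_1$ so that the following holds for any small $R_1$ and any continuation of $S$. If $\varrho>0$ is small enough, then
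\[
\cE_i:=e_i\partial_tu_i+J_i\,H_{S(t)}(x,u_i)<0
\]
for $i=3$, and also for $i=1,2$ where $w>r$.
\end{proposition}

\begin{proof}
We first consider the flat system. If $\vartheta\ge2c_1$ and $w>r$, the three numbers $w^s(f_i(u)-f_i(\hat u))$ are
\[
(1-\lambda)^{-s}-1\ge s\lambda,\qquad(1-\lambda)^{-s}-(1+\lambda)^{-s}\ge2s\lambda,\qquad1-(1+\lambda)^{-s}\ge\omega\lambda .
\]
By \eqref{w3}, $\partial_t\varphi_i=(3b_i\omega+o(1))\lambda w^{-s}$. Since $\omega<s\log2$, we get
\begin{equation}\label{margin}
\partial_t\varphi_i-\big(f_i(u)-f_i(\hat u)\big)\le-c\lambda w^{-s}.
\end{equation}
If $i\in\{1,2\}$ and $\lambda\ge\frac1{16}$, the right side can be replaced by $-cP^{-s}$.

\smallskip
\emph{Case 1: $w\ge2r$.} Since $w\lesssim|x|^p$, we have $\lambda w^{-s}\gtrsim\varrho^\gamma$. The two sides are comparable if $\vartheta\le\frac12$. By \eqref{w2} and \eqref{exp},
\[
\sigma^3/\lambda\approx|x|^{3-4\theta}w^{4-3s}\lesssim|x|^{3(p-1)-\kappa}=o(1).
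\]
We apply Lemma \ref{SYM} to $\bar w$. This function has bounded support, and $\bar w(x+h)^{1+s}\lesssim|x||h|+|h|^2$ for $|h|\ge L/2$. So the last term in that lemma is at most
\[
C\sigma^{3+s}w^{-s}+C|\log\varrho|\,\big(\varrho^p+\varrho^{3p-3-s}\big).
\]
Note that $3p-3-s=p-2+(3+s)(p-1)>\gamma$. Together with \eqref{w3}, this shows that
\[
e_i\partial_t\hat u_i-V_i[\hat u;\Phi_{\bar S}]=o(\lambda w^{-s})
\]
for $i=3$. By symmetry the same holds for $i=1$, and for $i=2$ the left side vanishes.

We now apply Lemma \ref{THIN} to $u$ and $\hat u$, with $\mu=w$, $l=0$ and $\Phi=\Phi_{\bar S}$. Since $\|\varphi\|_2\lesssim\lambda w$,
\[
\cE_i=\partial_t\varphi_i-\big(f_i(u)-f_i(\hat u)\big)+J_i(\Phi_S-\Phi_{\bar S})(x,u_i)+o(\lambda w^{-s}).
\]
There are three ranges of $\vartheta$.
\begin{itemize}
\item If $\vartheta\ge2c_1$, then $\cE_i<0$ by \eqref{margin} and Lemma \ref{FAR}.
\item If $\vartheta\le c_1$, then $\partial_t\varphi_i=-|x|^\gamma$. By \eqref{zeta},
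\[
|f_i(u)-f_i(\hat u)|\lesssim|x|^{-2}|\varphi|\lesssim(c_1+o(1))|x|^\gamma,
\]
with constants depending only on $n$, $s$ and $F$. We fix $c_1$ so that this is at most $\frac12|x|^\gamma$ for small $\varrho$. Then $\cE_i<0$ by Lemma \ref{FAR}.
\item If $c_1\le\vartheta\le2c_1$, Lemma \ref{FAR} gives $\cE_i\le C\varrho^\gamma-c\varrho^{\theta-1-s}$, which is negative by \eqref{exp}. This is where the earlier collisions drive the later ones.
\end{itemize}

\emph{Case 2: $w<2r$ and $\vartheta<1$.} Now $w\approx r$, the number $\tau$ is bounded, $\|u\|_2\lesssim r$ and $r/L=o(1)$. We claim that
\begin{equation}\label{flat}
\begin{aligned}
J_iH_S(x,u_i)&=-f_i(u)+o(P^{-s})\qquad(i=1,2,\ P>0),\\
J_3H_S(x,u_3)&=-f_3(u)+o(r^{-s}),
\end{aligned}
\end{equation}
where $f_3:=0$ if $P\le0$. To see this, dilate $S$ about $(x,u_i)$ by the factor $1/P$ if $i=1,2$, and by $1/r$ if $i=3$. Any sequence with $\varrho\to0$ has a subsequence along which the dilated sets converge to a union of flat layers, with the limiting gaps. The convergence holds in $L^1_{\rm loc}$, and in $C^2$ near the base point. Since $K$ is integrable at infinity, the curvatures converge, and \eqref{flat} follows.

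If $w>r$, then $e_i\partial_t\hat u_i=f_i(\hat u)+o(r^{-s})$ by \eqref{w3}. Hence $\cE_i<0$, by \eqref{flat} and the two forms of \eqref{margin}. If $w\le r$, then $1-\frac34\lambda\ge1-\frac34(0.94)^{-4}>0$, and \eqref{w1} gives
\begin{equation}\label{top}
\partial_t\big(w+\tfrac14\lambda w\big)=\big(1-\tfrac34\lambda\big)\partial_tw\le-c\,r^{-s}(1+|\tau|)^{-1-s}.
\end{equation}
So $\cE_3<0$ by \eqref{flat}.

\smallskip
\emph{Case 3: $\vartheta\ge1$.} Over $B_L(x)$ the set $S$ is the subgraph of $u_3$, with $\|u_3\|_2\lesssim\varrho^\theta=o(L)$. The function $\Phi_{\bar S}$ is odd in $y$, so \eqref{Phi} gives $|\Phi_{\bar S}(x,u_3)|\lesssim\varrho^\theta L^{-1-s}$. By \eqref{diag2}, Lemma \ref{FAR} and \eqref{exp},
\[
J_3H_S(x,u_3)\le C\varrho^\theta L^{-1-s}.
\]
If $\vartheta\le4$, then $r\approx\varrho^\theta$ and $1+|\tau|\approx\varrho L/r^{1+s}$. So \eqref{top} gives
\[
\partial_tu_3\le-c\,\varrho^{(s\theta-1)(1+s)}\,\varrho^\theta L^{-1-s},
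\]
and $\cE_3<0$ because $s\theta<1$. If $\vartheta\ge4$, then $L\approx\varrho\approx\sqrt t$ and $\partial_tu_3\le-c\varrho^{\theta_1-2}$. Then $\cE_3<0$ because $\theta_1-2<\theta-1-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FAT}]
At $t=0$ the quantities $\cE_i$ do not depend on $R_1$ or on the continuation, since $S(0)=F$. By Proposition \ref{SUB} we may take $R_1$ so small that $\cE_i(x,0)<0$ for $0<|x|\le2R_1$.

We now choose the continuation. Outside $Z_{R_1}$, push $\partial F$ inwards at a large constant speed, along a transversal vector field which is vertical in $Z_{2R_1}$. Over $B_{2R_1}\setminus B_{R_1}$, interpolate between the resulting graphs and the $u_i$ with a cutoff in $x$. At $t=0$ the outer normal velocity is then strictly less than $-H_F$ on $\partial F\setminus\{0\}$, since this condition is preserved by convex combinations of velocities.

The strict inequality persists for $t$ in some interval $(0,t_1)$. Near the origin this follows from Proposition \ref{SUB}, and elsewhere from continuity. By Lemma \ref{COMP}, $\phi(\cdot,t)\ge0$ on $S(t)$. In particular $\phi(\cdot,t)\geq0$ on
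\[
\mathcal Z(t):=\{(x,y):\ t/2\le\Theta(x)\le t,\ |y|\le|x|^\theta\}.
\]

The closure of $\{(x,-y):(x,y)\notin F\}$ also has a balanced triple cusp, with triple $u^{0*}$ and hence with the same $\Theta$. The function $-\phi(x,-y,t)$ solves \eqref{LS} and is initially nonnegative on this set. Therefore $\phi(\cdot,t)\le0$ on $\mathcal Z(t)$ as well. By \eqref{ball} and since $\theta>1$, the set $\mathcal Z(t)$ contains a ball of radius $c\,t^{\theta/2}$.
\end{proof}

\section{Initial data and estimates before the collision}\label{secEST}

In this section and the next one the flow starts at time $t_0:=-\ell_0^2$, with $\ell_0$ small, and the collision will take place at time $0$. We set $\rho:=\sqrt{|x|^2-t}$.

\subsection{The reference set}
Let $\Lambda>10$ be large. After a similarity, $D$ can be deformed, by an isotopy compactly supported in $\cU$, into a set $D'$ which equals $S[(-1,0,1)]$ in $\{|X|<\Lambda\}\subset\cU$. Indeed, we first flatten $\partial D$ near a point of $\cU$. In the $(x_1,y)$-plane there is a compactly supported isotopy which folds the line $\{y=0\}$ into an S-shaped curve with three long equidistant segments. We cut off this isotopy in the remaining variables and scale it into the flat part.

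Let $u$ be a triple with $|u_i|<2$, equal to $(-1,0,1)$ outside a compact subset of $B_5$. We denote by $D'[u]$ the set equal to $S[u]$ in $B_5\times(-2,2)$ and to $D'$ elsewhere. If $u$ is smooth and $u_1<u_2<u_3$, this set is again obtained from $D$ by an isotopy compactly supported in $\cU$.

Fix a function $w_\infty\le1$, smooth and positive away from $0$, equal to $(\omega_1|x|^2)^{1/(1+s)}$ on $B_{3/4}$ and to $1$ outside $B_1$. For $r\le1$, the moments $\cM_\alpha(\,\cdot\,;r)$ of $D'[(-w_\infty,0,w_\infty)]$ are independent of $r$ and are $O(\Lambda^{-s})$.

To cancel them, we add $\sum_{j=1}^n\mathsf c_j\varpi_j$ to the top sheet, where $\varpi_j\in C_c^\infty(B_5\setminus\overline{B_4})$. This changes the moments by a smooth function $\mathbf m(\mathsf c)\in\R^n$, independent of $\Lambda$, with $\mathbf m(0)=0$ and
\[
\partial_j\mathbf m_\alpha(0)=-2\int\varpi_j(x)\,\partial_x^\alpha K(x,1)\,dx .
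\]
The $n$ functions $\partial_x^\alpha K(x,1)$ are linearly independent on the annulus. So we can choose the $\varpi_j$ to make $\mathbf m$ a diffeomorphism near $0$. For $\Lambda$ large, there is then a small $\mathsf c^\infty$ for which all the moments vanish.

We fix the resulting set $E_\infty$ and let $\Gamma:=\partial E_\infty\setminus Z_{1/4}$. We also fix a smooth unit vector field $\mathbf n$ transversal to $\Gamma$ and vertical in $Z_{3/4}$.

\subsection{Parameters}
For a triple $u$ we now write $w:=\frac12(u_3-u_1)$, $a:=\frac12(u_1+u_3)-u_2$ and $W:=W[u]$. With $\beta:=3s/\omega_1$, set
\[
g_1:=W-\rho^2,\qquad g_2:=u_1+u_2+u_3,\qquad g_3:=aW^\beta,\qquad(\gamma_1,\gamma_2,\gamma_3):=\big(2,\tfrac72,\tfrac72+2\beta\big).
\]
The functions $g_m$ determine $u$. The pair $(a,g_2)$ and the triple $u-u^*$ are linear functions of each other.

Fix $\delta\in(0,s(p-1)/4)$ such that no $\gamma_m+\delta$ is an integer. Then $3\delta<\min\{\frac12,1-s\}$. Let $l_m:=\lceil\gamma_m+\delta\rceil$. For a flow $E(t)$ equal to $S[u(\cdot,t)]$ near the origin, let $\mathbf x(t)\in\R^{N_0}$ be the vector with components
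\begin{equation}\label{x}
\frac{\partial^\alpha g_m(0,t)}{|t|^{(\gamma_m+\delta-|\alpha|)/2}}\quad(m=1,2,3,\ |\alpha|<l_m),\qquad\frac{\cM_\alpha(E(t);\sqrt{|t|})}{|t|^{(3/2+2\delta-|\alpha|)/2}}\quad(|\alpha|\le1).
\end{equation}
All the exponents here are positive.

For $q=(q_{m,\alpha},q_\alpha)\in[-1,1]^{N_0}$ we define an initial set $E^q=D'[u]$ with $\mathbf x(t_0)=q$. On $B_{1/2}$ we prescribe
\begin{equation}\label{data}
g_m(x,t_0):=\chi(x/\ell_0)\sum_{|\alpha|<l_m}q_{m,\alpha}\,\ell_0^{\gamma_m+\delta-|\alpha|}\,\frac{x^\alpha}{\alpha!}.
\end{equation}
On $B_{3/4}\setminus B_{1/2}$ we take $u=u^*$ and $W=|x|^2+\ell_0^2\tilde\chi$, where $\tilde\chi\in C_c^\infty(B_{3/4})$ is fixed and equals $1$ on $B_{1/2}$. Elsewhere $E^q$ is defined like $E_\infty$, with $\mathsf c$ determined by
\[
\mathbf m_\alpha(\mathsf c)-\mathbf m_\alpha(\mathsf c^\infty)=q_\alpha\ell_0^{3/2+2\delta-|\alpha|}.
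\]
The sets $E^q$ are smooth and depend smoothly on $q$. As $\ell_0\to0$ they converge to $E_\infty$, smoothly away from the origin and uniformly in $q$.

\subsection{The estimates}
Given an integer $k$ and numbers $M,\eta>0$, we call $E(t)$ \emph{admissible} if $E(t)=S[u]$ in $Z_{1/2}$, if
\[
\partial E(t)\setminus Z_{1/4}=\{X+v(X,t)\mathbf n(X):X\in\Gamma\},
\]
and if, on $B_{1/2}$ and on $\Gamma$ respectively,
\begin{gather}
|W-\rho^2|\le\eta\rho^2,\qquad|u-u^*|\le\eta\rho^{7/2},\qquad|v|\le\eta,\label{B1}\\
|D^ku_i|\le M\rho^{p-k},\qquad\|v\|_{C^k}\le M.\label{B2}
\end{gather}

\begin{proposition}\label{BOOT}
There are $k\ge11$, $M$, $\eta$, $\ell_1$ and $\ell_0$ such that all the sets $E^q$ are admissible and the following holds. Suppose that the flow from $E^q$ is smooth and admissible on $[t_0,t']$, with $t'<0$, and that $|\mathbf x|_\infty\le1$ there. Then on $[t_0,t']$:
\begin{itemize}
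\item[i)] \eqref{B1} and \eqref{B2} hold with $\eta/2$ and $M/2$;
\item[ii)] if a component of $\mathbf x$ has modulus $1$, then its modulus has positive time derivative;
\item[iii)] for $|x|\le\ell_1$ we have $|\partial_tu|\le C\rho^{p-2}$, $|D^lW|\le C\rho^{2-l}$ for $l\le k$, and $|D^l(u-u^*)|\le C\rho^{7/2-l}$ for $l\le2$, with $C$ independent of $t'$.
\end{itemize}
\end{proposition}

\begin{proof}
The constants are chosen in the order $k,M,\eta,\ell_1,\ell_0$. We write $C_0$ for constants depending only on $n$ and $s$. Constants $C_k$ may depend also on $k$ and on the objects fixed above, constants $C$ also on $M$, and constants $C'$ also on $\ell_1$. None of them depends on $\ell_0$ or $t'$.

By \eqref{data}, $|D^lg_m(\cdot,t_0)|\le C_k\rho^{\gamma_m+\delta-l}$ for $l\le k$. So for small $\ell_0$ the set $E^q$ satisfies \eqref{B1}, and it satisfies \eqref{B2} with $C_k$ in place of $M$.

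We interpolate between \eqref{B1} and \eqref{B2}, on $\Gamma$ and on the balls $B_{\rho/2}(x)$ with $|x|\le\frac14$. If $\eta$ is small in terms of $M$, this gives
\begin{equation}\label{int1}
|D^lu|\le C_k\rho^{p-l}\quad(l\le k-1),\qquad\|v\|_{C^{k-1}}\le1,\qquad P,Q\ge\rho^p/C_0 .
\end{equation}
It also shows that $v$ is small in $C^1$. We require $k\ge3(l_3+2)/\delta$. Then, on the same balls, interpolation gives
\begin{equation}\label{int2}
|D^l(u-u^*)|\le C\rho^{7/2-\delta-l}\qquad(l\le l_3+2).
\end{equation}

\emph{Step 1: away from the origin.} Outside $Z_{\ell_1/4}$ the set $E(t)$ has interior and exterior tangent balls of radius $1/C'$. So its boundary has speed at most $C'$ there, and moves by at most $C'\ell_0^2$ in total. For small $\ell_0$, this gives \eqref{B1} with $\eta/2$ outside $Z_{\ell_1}$.

It also shows that $\partial E(t)\setminus Z_{\ell_1}$ is covered by the inner halves of fixed boxes, of size independent of $\ell_0$, in each of which $E(t)$ is bounded by a single graph $U(\cdot,t)$ with $\|U\|_{C^k}\le C'$. We use the graphs $u_i$ to estimate $u$, and graphs over tangent planes of $\Gamma$ to estimate $v$. On a small ball $B_r(x_0)$ in the base of a box, compare $|D^kU|$ with
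\[
\Omega:=\sup_{B_r(x_0)}|D^kU(\cdot,t_0)|+1+4C'r^{-2}|x-x_0|^2+C''(t-t_0).
\]
A first contact would occur in $B_{r/2}(x_0)$, with $1\le\Omega\le C'$ and $\partial_t|D^kU|\ge C''$ at the contact point. We apply there the one-sheet form of \eqref{V} and Lemma \ref{MAX}, after a dilation, with $\sigma=1$ and with $g$ given by the term $\Phi$. This bounds $\partial_t|D^kU|$ independently of $C''$. So no contact occurs if $C''$ is large.

For small $\ell_0$ we conclude that $|D^kU(x_0,t)|\le\sup_{B_r(x_0)}|D^kU(\cdot,t_0)|+2$. With \eqref{int1}, this gives \eqref{B2} outside $Z_{\ell_1}$ with $C_k$ in place of $M$. We take $M>2C_k$.

\smallskip
\emph{Step 2: the top derivative near the origin.} Suppose that $|D^ku_i|$ reaches $\frac M2\rho^{p-k}$ for the first time at $(x_0,t)$. By Step 1, $|x_0|\le\ell_1$ and $t>t_0$. We use the notation of Section \ref{secH} with
\begin{equation}\label{scale}
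L:=\rho(x_0,t),\qquad\mu:=L^p,\qquad\sigma=L^{p-1}.
\end{equation}
Then $|D^kU_j|\le\Omega:=\frac M2(\rho/L)^{p-k}$ for all $j$. The equation is $\mu^s\partial_tu_i=-J_i(I[U_i]+g)$, where
\[
e_ig:=\sum_{j\ne i}e_jI_{ij}+\mu^s\Phi_{E(t)}(x,u_i).
\]
For $j\ne i$, the part of $D^kI_{ij}(0)$ containing derivatives of order $k$ is
\[
2\int\chi(\sigma h)\,K\big(h,U_i(0)-U_j(\sigma h)\big)\big(D^kU_i(0)-D^kU_j(\sigma h)\big)\,dh .
\]
By \eqref{int1}, for small $\sigma$ the kernel is at most $C_0(1+|h|)^{-d-1-s}$. Also $\Omega(\sigma h)\le M+C\sigma|h|$. So this part is at most $C_0M+C\sigma$. The other terms are bounded by $C_k$, by \eqref{off} and \eqref{int1}. Hence $|D^kg(0)|\le C_0M+C_k+C\sigma^s$.

Since $\partial_t\rho^{p-k}=\frac{k-p}2\rho^{p-k-2}$, the first contact condition and Lemma \ref{MAX} give
\[
\frac{k-p}4\,M\le L^{k+2-p}\,\partial_t|D^ku_i|\le C_0M+C_k+C\sigma^s .
\]
The constant $C_0$ does not depend on $k$. We fix $k$ with $k-p\ge4(C_0+1)$, then $M>C_k+1$, and later $\ell_1$ so small that $C\sigma^s\le1$. This gives a contradiction, so \eqref{B2} holds with $M/2$.

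\smallskip
\emph{Step 3: the equation near the origin.} We claim that, for $|x|\le\ell_1$ and $l\le l_3$,
\begin{equation}\label{eq}
\partial_tu_i=e_if_i(u)+\cR_i,\qquad|D^l\cR|\le C\rho^{p-2+3\delta-l},\qquad|D^l(\cR-\cR^*)|\le C\rho^{3/2+2\delta-l}.
\end{equation}
Fix $(x_0,t)$ and use \eqref{scale}. Since $\sigma^s\le L^{3\delta}$, the first bound follows from Lemma \ref{THIN}.

For the second, write $\Phi_{E(t)}=\Phi^{\rm o}+\Phi^{\rm e}$, with $\Phi^{\rm o}$ odd and $\Phi^{\rm e}$ even in $y$. We have
\[
V_i[u^*;\Phi^{\rm o}]=-V_{4-i}[u;\Phi^{\rm o}],\qquad f_i(u^*)=-f_{4-i}(u).
\]
We apply Lemma \ref{THIN} to $u$ and $u^*$, with $\Phi=\Phi^{\rm o}$, and use \eqref{int2}. Apart from the terms $J_i\Phi^{\rm e}(x,u_i)$, this bounds $\|\cR-\cR^*\|_l$ by $CL^{3\delta-2}L^{7/2-\delta}$. So it remains to prove that
\begin{equation}\label{even}
L^l|D^l\Phi^{\rm e}|\le CL^{3/2+2\delta}\qquad\text{in }B_{L/8}(x_0)\times(-L/2,L/2).
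\end{equation}

The function $\Phi^{\rm e}$ is generated by the even part of $\psi_{E(t)}$, multiplied by $1-\chi_L$ in $Z_{4L}$. In $Z_{1/2}$ this even part has $L^1$ norm at most $C_0|u-u^*|\le C_0\rho^{7/2}$ on vertical segments. Hence $Z_{4L}$ contributes $O(L^{5/2-s})$ to the left side of \eqref{even}. For the same reason, and because $|\mathbf x|_\infty\le1$,
\begin{equation}\label{mom}
|\cM_\alpha(E(t);r)|\le|t|^{(3/2+2\delta-|\alpha|)/2}+Cr^{5/2-s-|\alpha|}\qquad\text{for }\sqrt{|t|}\le r\le\tfrac12 .
\end{equation}
Outside $Z_{4L}$ we expand $K(X-X')$ to first order at $X=0$. The term with $\partial_yK$ drops out by parity. The other two terms give the moments at $r=4L$, which are controlled by \eqref{mom}. The remainder contributes at most
\[
CL^2\Big(1+\int_L^1r^{-1/2-s}\,dr\Big)\le CL^{3/2+3\delta}.
\]
This proves \eqref{even}, and hence \eqref{eq}.

\smallskip
\emph{Step 4: integration.} Since $P=w-a$ and $Q=w+a$, the flat system $\dot u_i=e_if_i(u)$ gives
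\[
\dot g_2=0,\qquad\dot w=(2w)^{-s}-\tfrac12(P^{-s}+Q^{-s}),\qquad\dot a=\tfrac32(P^{-s}-Q^{-s}).
\]
Thus $\dot W=-1+O(a^2/w^2)$ and $\dot a=\beta aW^{-1}(1+O(a^2/w^2))$, where the errors are smooth functions of $a/w$. In particular the leading terms cancel in $\dot g_1$ and in $\dot g_3$.

For the true flow, $\cR$ enters the equations for $a$ and $g_2$ only through $\cR-\cR^*$. By \eqref{eq} and \eqref{int2},
\[
\partial_tg_1=O(\rho^{3\delta}),\qquad\partial_tg_2=O(\rho^{3/2+2\delta}),\qquad\partial_tg_3=aW^{\beta-1}O(\rho^{3\delta})+W^\beta O(\rho^{3/2+2\delta}),
\]
where each spatial derivative, up to order $l_3$, costs a factor $\rho^{-1}$. Using \eqref{int2} once more,
\begin{equation}\label{g1}
|\partial_tD^lg_m|\le C\rho^{\gamma_m+2\delta-2-l}\qquad(|x|\le\ell_1,\ l\le l_m).
\end{equation}

For $l=l_m$ the exponent $\gamma_m+\delta-l$ lies in $(-1,0)$. Integrating \eqref{g1} from $t_0$ therefore gives
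\begin{equation}\label{g2}
|D^lg_m|\le C\rho^{\gamma_m+\delta-l}\qquad(|x|\le\ell_1)
\end{equation}
for $l=l_m$. The lower derivatives at $x=0$ are controlled by $|\mathbf x|_\infty\le1$. So Taylor's formula with integral remainder extends \eqref{g2} to all $l\le l_m$.

In particular $|W-\rho^2|\le C\rho^{2+\delta}$, and $|D^l(u-u^*)|\le C\rho^{7/2+\delta-l}$ for $l\le2$. For $\ell_1$ small this completes the proof of i). Together with \eqref{B2}, \eqref{int1} and \eqref{eq}, it also gives iii).

\smallskip
\emph{Step 5: proof of} ii). Each component in \eqref{x} has the form $|t|^{-b}z(t)$ with $b>0$. It suffices to show that
\begin{equation}\label{z}
|z'(t)|\le C'|t|^{b-1+\delta/2}.
\end{equation}
Indeed, when the modulus of the component equals $1$, its derivative is then at least $(b-C'\ell_0^\delta)/|t|$, which is positive for small $\ell_0$. For the Taylor coefficients, \eqref{z} is \eqref{g1} at $x=0$.

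We turn to the moments. By Step 1, the part of the integral outside $Z_{\ell_1}$ has time derivative at most $C'$. The rest is the integral over $\sqrt{|t|}<|x|<\ell_1$ of
\[
-\sum_je_j\int_{u_j^*}^{u_j}\partial_x^\alpha K(x,y)\,dy .
\]
This function is $O(|x|^{7/2-n-s-|\alpha|})$. By \eqref{eq} and \eqref{B1} we have $|\partial_t(u-u^*)|\le C\rho^{3/2}$ and $|\partial_tu|\le C\rho^{p-2}$, so its time derivative is $O(|x|^{3/2-n-s-|\alpha|})$. Taking the moving inner boundary into account,
\[
\Big|\frac d{dt}\cM_\alpha\big(E(t);\sqrt{|t|}\big)\Big|\le C'+C|t|^{(1/2-s-|\alpha|)/2}+C\int_{\sqrt{|t|}}^1r^{-1/2-s-|\alpha|}\,dr\le C'|t|^{(3\delta-1/2-|\alpha|)/2}.
\]
This is \eqref{z}.
\end{proof}

\section{Shooting and proofs of Theorems \ref{FORM} and \ref{MAIN}}\label{secEND}

\begin{proof}[Proof of Theorem \ref{FORM}]
For $q\in[-1,1]^{N_0}$, let $t(q)$ be the supremum of the times $t'\in[t_0,0)$ for which the flow from $E^q$ satisfies the assumptions of Proposition \ref{BOOT}. We claim that $t(q)=0$ for some $q$.

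Suppose instead that $t(q)<0$ for every $q$. Up to time $t(q)$ the boundaries are bounded in $C^k$ and uniformly embedded, so by Lemma \ref{WP} the smooth flow continues past $t(q)$. By Proposition \ref{BOOT} i), it remains admissible for a short time. Hence $|\mathbf x(t(q))|_\infty=1$. By Proposition \ref{BOOT} ii), we have $|\mathbf x|_\infty>1$ right after $t(q)$, and $|\mathbf x|_\infty<1$ on $[t_0,t(q))$.

These strict inequalities, Proposition \ref{BOOT} i) and the continuous dependence in Lemma \ref{WP} show that $t(q)$ is continuous in $q$. So $q\mapsto\mathbf x(t(q))$ is a continuous map from the cube to its boundary. If $|q|_\infty=1$, then $t(q)=t_0$ and the map fixes $q$. This contradicts Brouwer's theorem, and the claim follows.

Take $q$ with $t(q)=0$, and set $E:=E^q$ and $T:=\ell_0^2$. Near the origin $|\partial_tu|\le C|t|^{p/2-1}$, and elsewhere the speed is bounded. Thus $u$ and $v$ converge uniformly as $t\nearrow0$, and they define a limit set $F$. By \eqref{B2}, its boundary is of class $C^{10}$ away from the origin. The bounds in Definition \ref{DEF} follow from \eqref{B1} and Proposition \ref{BOOT} iii). Letting $t\nearrow0$ in \eqref{mom} gives $\cM_\alpha(F;r)=O(r^{5/2-s-|\alpha|})$, which tends to $0$ with $r$. So $F$ has a balanced triple cusp.
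\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $E$ and $T$ be given by Theorem \ref{FORM}, with the flow $E(t)$ now starting at time $0$, and let $F$ be its limit. This gives i). A similarity only rescales time, so we may assume that $F$ itself has a balanced triple cusp.

Let $\phi$ be the solution of \eqref{LS} which defines $\Sigma_E$. We apply Lemma \ref{COMP} to $\phi$ and $E(t)$, and then to $-\phi$ and the closure of the complement of $E(t)$. For $t<T$ it gives $\phi(\cdot,t)\ge0$ on $E(t)$ and $\phi(\cdot,t)\le0$ outside. By continuity, $\phi(\cdot,T)\ge0$ on $F$ and $\phi(\cdot,T)\le0$ outside $F$. Now ii) follows from Theorem \ref{FAT}, applied to $\phi(\cdot,T+\cdot)$.
\end{proof}

\appendix

\section{Smooth flows and comparison with barriers}\label{APP}

We use the following theorem of Julin and La Manna, see \cite[Main Theorem and Section 5]{JL}. Every compact set of class $C^2$ has a $C^2$ neighborhood and a time $T>0$ such that each set in the neighborhood has a unique classical flow on $(0,T]$. This flow is given by a height function $h$ over a fixed smooth hypersurface. The function $h$ is continuous up to $t=0$, smooth for $t>0$, and satisfies $\|h(\cdot,t)\|_{C^k}\le C_kt^{-k!}$ for every $k$.

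\begin{lemma}\label{WP}
The maximal classical flow of a smooth compact set $E$ is smooth up to the initial time. It extends past a time $t'$ if, along a sequence of times increasing to $t'$, it converges in $C^2$ to a compact set of class $C^2$. If it exists on $[0,t']$ and $E_j\to E$ smoothly, then for large $j$ the flows of $E_j$ exist on $[0,t']$ and converge smoothly to that of $E$.
\end{lemma}

\begin{proof}
The extension property follows at once from the quoted theorem.

By \eqref{Phi} and \eqref{diag}, the curvature of a smooth family of smooth sets is smooth in all variables. Solving for Taylor coefficients in $t$, we find for each $N$ a smooth height function $h_N$, with the same initial value as $h$, which solves the equation up to an error $O(t^N)$. For $C$ large and $t,\varepsilon>0$ small, the functions $h_N\pm(Ct^{N+1}+\varepsilon e^{Ct})$ are a strict supersolution and a strict subsolution. Nested sets have ordered curvatures at a contact point, so these barriers never touch $h$. Hence $|h-h_N|\le Ct^{N+1}$.

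We interpolate this bound with $\|h\|_{C^{2k}}\le C_{2k}t^{-(2k)!}$, taking $N>(2k)!$. It follows that $h-h_N\to0$ in $C^k$ as $t\searrow0$. By the equation, $h$ is then smooth up to $t=0$.

All these bounds are uniform along the sequence $E_j$. Compactness and uniqueness give the convergence on $[0,T]$. Finitely many such steps cover $[0,t']$.
\end{proof}

We also use the comparison principle of \cite[Theorem 2]{Im}, see also \cite{CMP} and \cite[Appendix A]{CDNV}. A bounded upper semicontinuous subsolution of \eqref{LS} stays below a bounded lower semicontinuous supersolution, provided that a bounded Lipschitz function separates them at the initial time. In particular, solutions keep the Lipschitz constant of their initial data.

\begin{lemma}\label{COMP}
Let $S(t)$, $0\le t<t_1$, be the time slices of a relatively closed set $S\subset\R^n\times[0,t_1)$. Suppose that, near each boundary point of $S$ with $t>0$, one of the following holds:
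\begin{itemize}
\item[i)] $S(t)$ is a $C^2$ family of sets, with outer normal velocity $V\le-H_{S(t)}$;
\item[ii)] $S=\{y\le u_1(x,t)\}\cup\{y\ge u_2(x,t)\}$, where $u_1,u_2\in C^1$ and both graphs pass through the point.
\end{itemize}
If $\phi$ solves \eqref{LS} and $\phi(\cdot,0)\ge0$ on $S(0)$, then $\phi(\cdot,t)\ge0$ on $S(t)$ for all $t<t_1$.
\end{lemma}

\begin{proof}
It is enough to show that $\mathbf 1_S$ is a viscosity subsolution, since we can then compare $\phi$ with $\|\phi\|_\infty(\mathbf 1_S-1)$. Let $\varphi$ be smooth, and let $\mathbf 1_S-\varphi$ have a global maximum at $(X,t)$, with $t>0$. If this point is not on $\partial S$, then $D\varphi=0$ and $\partial_t\varphi=0$ there. Otherwise $\varphi\ge\varphi(X,t)$ on $S$.

In case i), let $\nu$ be the outer normal. Then $(D\varphi,\partial_t\varphi)=b\,(-\nu,V)$ for some $b\ge0$. If $b=0$ there is nothing to prove. If $b>0$, then
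\[
\partial_t\varphi+|D\varphi|\,H_{\{\varphi(\cdot,t)\ge\varphi(X,t)\}}(X)\le b\,\big(V+H_{S(t)}(X)\big)\le0 .
\]
In case ii), the vector $(D\varphi,\partial_t\varphi)$ is a nonnegative multiple of the inner space-time normal of each of the two pieces. These normals have $y$-components of opposite signs, so the vector vanishes.
\end{proof}

\end{document}
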